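\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\hh}{\widehat{h}}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp height estimates for $y^{2}=x^{3}+ax$]{An elementary proof of the sharp height estimates for the elliptic curves $y^{2}=x^{3}+ax$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Voutier and Yabuta found the optimal form of Lang's lower bound for the
canonical height on the curves $y^{2}=x^{3}+ax$ over $\bQ$. We give a short
proof of their theorem, with the same constants, using only the duplication
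formula and the definition of the canonical height. The argument also yields
their bounds for the difference between the logarithmic and canonical heights.
\end{abstract}

\maketitle

\section{Introduction}

The size of a rational point $P$ on an elliptic curve in Weierstrass form is
usually measured in one of two ways. If $x(P)=m/n$ in lowest terms, the
{\it logarithmic height} of $P$ is $h(P)=\log\max\{|m|,|n|\}$, with $h(O)=0$.
Its {\it canonical height}, normalised as in \cite[Section~VIII.9]{AEC}, is
$$
\hh(P)=\frac{1}{2}\lim_{k\to\infty}4^{-k}h(2^{k}P).
$$
This paper is about these two functions on the curves
$E_{a}:y^{2}=x^{3}+ax$, where $a$ is a non-zero integer.

\subsection{Lower Bounds}

Lang \cite[p.~92]{Lang} predicted that a curve of large discriminant cannot
have a point of small positive height. Over $\bQ$ his conjecture reads as
follows.

\begin{conjecture}[Lang]
There are absolute constants $C_{1}>0$ and $C_{2}$ such that
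$\hh(P)>C_{1}\log\cD_{E}+C_{2}$ for every elliptic curve $E/\bQ$ and every
$P\in E(\bQ)$ of infinite order. Here $\cD_{E}$ is the absolute value of the
minimal discriminant.
\end{conjecture}

The case of integral $j$-invariant, which covers the curves $E_{a}$, is due to
Silverman \cite{Silv1}, and the case of bounded Szpiro ratio to Hindry and
Silverman \cite{HS}. Explicit bounds for the $E_{a}$, or for subfamilies of
them, were given by Bremner, Silverman and Tzanakis \cite{BST}, by Krir
\cite{Krir}, and by Fujita and Terai \cite{FT}. The optimal constants were
found by Voutier and Yabuta \cite[Theorem~1.2]{VY}. To state their result, put
$$
c(a)=\begin{cases}
256 & \text{if $a\equiv 1,5,7 \bmod 8$,}\\
1/4 & \text{if $a\equiv 4,52 \bmod 64$,}\\
16  & \text{otherwise.}
\end{cases}
$$
For fourth-power-free $a$, the last line means that
$a\equiv 20,36\bmod 64$ or $a\equiv 2,3,6,8,10,11,12,14\bmod 16$.

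\begin{theorem}[Voutier--Yabuta]
\label{thm:lang}
If $a$ is fourth-power-free and $P\in E_{a}(\bQ)$ has infinite order, then
$$
\hh(P)>\frac{1}{16}\log|a|+
\begin{cases}
\frac{1}{16}\log c(a) & \text{if $a>0$,}\\[2pt]
\frac{1}{16}\log(2c(a)) & \text{if $a<0$.}
\end{cases}
$$
\end{theorem}

For $c(a)=256$, $16$, $1/4$, the constant term is $\log 2$ times $1/2$, $1/4$,
$-1/8$ when $a>0$, and $\log 2$ times $9/16$, $5/16$, $-1/16$ when $a<0$.
These are the six constants of \cite{VY}. Removing fourth powers from $a$ does
not change $E_{a}$ up to isomorphism, and $\cD_{E_{a}}\leq 64|a|^{3}$, so the
bound $c(a)\geq 1/4$ gives their corollary too.

\begin{corollary}
For every $a\neq 0$, the points $P\in E_{a}(\bQ)$ of infinite order satisfy
$\hh(P)>\frac{1}{48}\log\cD_{E_{a}}-\frac{1}{4}\log 2$.
\end{corollary}

The only earlier proof of Theorem~\ref{thm:lang} that we know is the original
one, which sums local heights. At the real place it needs a long analysis of
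Tate's series, separately for each sign of $a$ and partly by computer algebra.
At the finite places it needs Tate's algorithm and the local heights tabulated
in \cite{CPS}.

We use none of this. We write $x(P)^{2}/a=X/Y$ in lowest terms. Doubling $P$
then amounts to applying the map
$$
(X,Y)\longmapsto\left((X+Y)^{2},\,-4XY\right)
$$
twice, whatever the value of $a$. This map at least squares $|X|+|Y|$
(Section~\ref{sect:arch}), and after the first doubling it never creates a
common factor (Section~\ref{sect:nonarch}). So it is enough to bound the
denominator of $x(2P)^{2}/a$ from below (Section~\ref{sect:den}).

Several ingredients come from earlier work. The plan of passing to $2P$ and
examining the power of $2$ in a denominator is that of \cite{VY}. The integers
$X$ and $Y$ were used by Ingram \cite{Ingram} and Verzobio \cite{Verzobio} to
study primitive divisors. The map above is the classical $2$-isogeny
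$E_{a}\to E_{-4a}$ \cite[Example~III.4.5]{AEC}, written as a Latt\`es map
\cite[Chapter~6]{ADS}. Bost and Mestre used $2$-isogenies to compute
archimedean heights, and splitting $\hh$ into a real limit and a contribution
from common factors is standard; see \cite{MS} for both. What we add is the
choice of the norm $|X|+|Y|$, for which the limit is monotone and there is no
error term to estimate.

\subsection{Difference of Heights}

Silverman \cite[Example~2.2]{Silv2} bounded $|\frac12 h(P)-\hh(P)|$ on $E_{a}$
by $\frac14\log|a|$ plus an explicit constant. The second theorem of \cite{VY}
sharpens the constant on both sides. It comes out of the same argument, once
$|X|+|Y|$ is paired with $(\sqrt{|X|}+\sqrt{|Y|})^{2}$, for which the
monotonicity is reversed.

\begin{theorem}[Voutier--Yabuta]
\label{thm:diff}
For every integer $a\neq 0$ and every $P\in E_{a}(\bQ)$,
$$
-\frac{1}{4}\log|a|-\min\left\{\frac{1}{2\sqrt{|a|}},\,0.16\right\}
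<\frac{1}{2}h(P)-\hh(P)<\frac{1}{4}\log|a|+\frac{3}{8}\log 2.
$$
\end{theorem}

The proof of Theorem~\ref{thm:lang} is complete at the end of
Section~\ref{sect:lang}. Theorem~\ref{thm:diff} is proved in
Section~\ref{sect:diff}, and Section~\ref{sect:sharp} treats the optimality of
the constants.

\section{Notation}

For $v=(X,Y)\in\bR^{2}$, put
$$
\|v\|=|X|+|Y| \qquad\text{and}\qquad F(v)=\left((X+Y)^{2},\,-4XY\right),
$$
and let $F^{k}$ be the $k$-th iterate of $F$. The coordinates of $F(v)$ add up
to $(X-Y)^{2}$, so
\begin{equation}
\label{eq:F2}
F^{2}(v)=\left((X-Y)^{4},\,16XY(X+Y)^{2}\right).
\end{equation}

Let $P=(x,y)\in E_{a}(\bQ)$ have infinite order. We denote by $v(P)=(X,Y)$ the
pair of coprime integers with $X>0$ and $X/Y=x^{2}/a$. Since
$x(x^{2}+a)=y^{2}\neq 0$, we have $XY(X+Y)\neq 0$. If $x=m/n$ in lowest terms,
then
\begin{equation}
\label{eq:d}
v(P)=(m^{2},an^{2})/d, \qquad\text{where } d=\gcd(m^{2},a)\leq|a|.
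\end{equation}
In particular
\begin{equation}
\label{eq:naive}
\log\|v(P)\|=2h(P)+O(1),
\end{equation}
with an implied constant depending only on $a$.

The duplication formula $x(2P)=(x^{2}-a)^{2}/(4x(x^{2}+a))$ gives
$$
\frac{x(2P)^{2}}{a}=\frac{(x^{2}-a)^{4}}{16x^{2}a(x^{2}+a)^{2}}
=\frac{(X-Y)^{4}}{16XY(X+Y)^{2}}.
$$
We write $v(2P)=(X_{2},Y_{2})$. Thus
\begin{equation}
\label{eq:double}
(X_{2},Y_{2})=F^{2}(X,Y)/g,
\end{equation}
where $g$ is the greatest common divisor of the two coordinates in
\eqref{eq:F2}.

\section{Archimedean Estimates}
\label{sect:arch}

\begin{lemma}
\label{lem:arch}
For every non-zero $v=(X,Y)\in\bR^{2}$, the limit
$$
G(v)=\lim_{k\to\infty}2^{-k}\log\|F^{k}(v)\|
$$
exists. If $XY(X+Y)\neq 0$, then $G(v)>\log\|v\|$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
\label{eq:key}
\|F(v)\|=(X+Y)^{2}+4|XY|=\|v\|^{2}+4\max\{XY,0\},
\end{equation}
and so $\|v\|^{2}\leq\|F(v)\|\leq 2\|v\|^{2}$. Hence the sequence
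$2^{-k}\log\|F^{k}(v)\|$, which starts at $\log\|v\|$, is non-decreasing. It
converges because its $k$-th increment is at most $2^{-k}\log 2$.

The coordinates of $v$ have product $XY$, and those of $F(v)$ have product
$-4XY(X+Y)^{2}$. If $XY(X+Y)\neq 0$, one of these products is positive. By
\eqref{eq:key}, one of the first two increments is then positive.
\end{proof}

\section{Non-archimedean Estimates}
\label{sect:nonarch}

\begin{lemma}
\label{lem:nonarch}
Let $P\in E_{a}(\bQ)$ have infinite order.

\noindent
{\rm (a)} The integer $X_{2}+Y_{2}$ is odd, and
$$
g=\begin{cases}
1  & \text{if $X+Y$ is odd,}\\
16 & \text{if $X+Y\equiv 0\bmod 4$,}\\
64 & \text{if $X+Y\equiv 2\bmod 4$.}
\end{cases}
$$

\noindent
{\rm (b)} We have $16\,\hh(P)=G(X_{2},Y_{2})$.
\end{lemma}

\begin{proof}
(a) An odd prime dividing both $X-Y$ and $XY(X+Y)$ would divide $X$ and $Y$.
So $g$ is a power of $2$, which we read off from \eqref{eq:F2}.

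If $X+Y$ is odd, then $g=1$, $X_{2}$ is odd and $Y_{2}$ is even. Otherwise $X$
and $Y$ are both odd. If $X+Y\equiv 0\bmod 4$, then $X-Y\equiv 2\bmod 4$, so
$g=16$, $X_{2}$ is odd and $Y_{2}$ is even. If $X+Y\equiv 2\bmod 4$, then
$X-Y\equiv 0\bmod 4$, so $g=64$, $X_{2}$ is even and $Y_{2}$ is odd.

(b) By part~(a), each of $v(2P),v(4P),\ldots$ has odd coordinate sum, and so
$g=1$ at every doubling after the first. Therefore
$v(2^{k+1}P)=F^{2k}(X_{2},Y_{2})$ for all $k\geq 0$. By \eqref{eq:naive},
\[
G(X_{2},Y_{2})=\lim_{k\to\infty}4^{-k}\cdot 2h(2^{k+1}P)=16\,\hh(P). \qedhere
\]
\end{proof}

\section{$Y_{2}$ Estimates}
\label{sect:den}

\begin{lemma}
\label{lem:den}
If $a$ is fourth-power-free and $P\in E_{a}(\bQ)$ has infinite order, then
$|Y_{2}|\geq c(a)|a|$.
\end{lemma}

\begin{proof}
Substituting $X=Yx^{2}/a$ and using $x(x^{2}+a)=y^{2}$, we get
\begin{equation}
\label{eq:w}
XY(X+Y)^{2}=aw^{4}, \qquad\text{where } w=Yy/a.
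\end{equation}
The left side is a non-zero integer and $a$ is fourth-power-free, so $w$ is a
non-zero integer. By \eqref{eq:F2} and \eqref{eq:double}, $Y_{2}=16aw^{4}/g$.
We take the three values of $g$ in turn, noting that $c(a)\leq 256$ always and
that $c(a)\leq 16$ for even $a$.

\smallskip
\noindent
\underline{Case 1:} $X+Y$ is odd. Then $|Y_{2}|=16|a|w^{4}\geq 16|a|$, which
suffices if $a$ is even. If $a$ is odd, then $w$ is even because $XY$ is, and
so $|Y_{2}|\geq 256|a|$.

\smallskip
\noindent
\underline{Case 2:} $X+Y\equiv 0\bmod 4$. Then $Y_{2}=aw^{4}$ is divisible by
$16$, by \eqref{eq:w}. As $16\nmid a$, $w$ is even. Hence $|Y_{2}|\geq 16|a|$,
and we are done if $a$ is even or $|w|\geq 4$. In the remaining case
$w=\pm 2$ and $a=XY\left((X+Y)/4\right)^{2}$ is odd. Then
$X+Y\equiv 4\bmod 8$, so
$$
a\equiv XY\equiv 4X-X^{2}\equiv 3\bmod 8
$$
and $c(a)=16$.

\smallskip
\noindent
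\underline{Case 3:} $X+Y\equiv 2\bmod 4$. Then $Y_{2}=aw^{4}/4$ is odd, so $w$
is odd and $a$ is even. If $|w|\geq 3$, then $|Y_{2}|>16|a|$. If $w=\pm 1$,
write $X+Y=2u$ and $X-Y=4t$, with $u$ odd. Then $XY=u^{2}-4t^{2}$ and
$u^{4}\equiv 1\bmod 16$, so
$$
a=4u^{4}-16(ut)^{2}\equiv 4\text{ or }52\bmod 64.
$$
Thus $c(a)=1/4$ and $|Y_{2}|=c(a)|a|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lang}}
\label{sect:lang}

Lemmas~\ref{lem:nonarch}(b) and \ref{lem:arch} give
$$
16\,\hh(P)>\log\left(X_{2}+|Y_{2}|\right),
$$
and $|Y_{2}|\geq c(a)|a|$ by Lemma~\ref{lem:den}. This proves the theorem for
$a>0$.

If $a<0$, then $Y_{2}<0$. The coordinates of any value of $F$ add up to a
square, so $X_{2}+Y_{2}\geq 0$ by \eqref{eq:double}. Hence
$X_{2}+|Y_{2}|\geq 2|Y_{2}|\geq 2c(a)|a|$, as required. \qed

\section{Proof of Theorem~\ref{thm:diff}}
\label{sect:diff}

From the definition of $G$, we have $G(F(v))=2G(v)$ and
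$G(\lambda v)=G(v)+\log|\lambda|$ for $\lambda\neq 0$. We now need upper
bounds for $G$ as well.

\begin{lemma}
\label{lem:upper}
Let $v=(X,Y)\in\bR^{2}$ be non-zero.

\noindent
{\rm (a)} $G(v)\leq 2\log\bigl(\sqrt{|X|}+\sqrt{|Y|}\bigr)$.

\noindent
{\rm (b)} If $XY\leq 0$, then $G(v)\leq\log\|v\|+\frac13\log 2$.
\end{lemma}

\begin{proof}
(a) Put $M(v)=(\sqrt{|X|}+\sqrt{|Y|})^{2}$. Then
$$
M(F(v))=\bigl(|X+Y|+2\sqrt{|XY|}\bigr)^{2}\leq M(v)^{2},
$$
so $\|F^{k}(v)\|\leq M(F^{k}(v))\leq M(v)^{2^{k}}$ for all $k$.

(b) By \eqref{eq:key}, $\|F^{2}(v)\|\leq 2\|F(v)\|^{2}=2\|v\|^{4}$. By
\eqref{eq:F2}, the pair $F^{2}(v)$ satisfies the hypothesis again. Iterating
gives $G(v)\leq\log\|v\|+\sum_{k\geq 1}4^{-k}\log 2$.
\end{proof}

We first dispose of torsion points. For fourth-power-free $a$, the torsion
subgroup of $E_{a}(\bQ)$ is killed by $2$, except that for $a=4$ it is
$\{O,(0,0),(2,\pm 4)\}$ \cite[Proposition~X.6.1(a)]{AEC}. After rescaling, it
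follows for every $a$ that
\begin{equation}
\label{eq:torsion}
x(P)^{2}\in\{0,|a|\}\quad\text{for each torsion point $P\neq O$.}
\end{equation}
So $\frac12h(P)-\hh(P)$ is $0$ or $\frac14\log|a|$ at torsion points, and the
theorem holds for them. This settles $a=-1$, $1$ and $2$, since these three
curves have rank $0$ \cite[Table~1, conductors 32, 64, 256]{Cremona}.

Now let $P$ have infinite order, with $x(P)=m/n$ in lowest terms and $n>0$.
Put $H=\max\{|m|,n\}$, so that $h(P)=\log H$. Lemma~\ref{lem:nonarch}(b),
\eqref{eq:double} and \eqref{eq:d} give the exact formula
\begin{equation}
\label{eq:exact}
4\,\hh(P)=G(m^{2},an^{2})-\log d-\tfrac14\log g,
\end{equation}
in which $1\leq d\leq|a|$ and $1\leq g\leq 64$. By Lemma~\ref{lem:arch},
$G(m^{2},an^{2})>2\log H$. Hence
$$
4\,\hh(P)>2h(P)-\log|a|-\tfrac32\log 2,
$$
which is the upper bound in the theorem.

For the lower bound, put $\delta=G(m^{2},an^{2})-\log(|a|H^{2})$. By
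\eqref{eq:exact}, it is enough to show that $\delta<2/\sqrt{|a|}$ and
$\delta<0.64$. The first inequality follows from Lemma~\ref{lem:upper}(a),
which gives $\delta\leq 2\log(1+1/\sqrt{|a|})$. For the second we separate the
two signs.

\smallskip
\noindent
$\bullet$ $a\leq -2$. Lemma~\ref{lem:upper}(b) gives
$\delta\leq\log\frac32+\frac13\log 2=0.636\ldots$.

\smallskip
\noindent
$\bullet$ $a\geq 3$. For $r,s>0$, Lemma~\ref{lem:upper}(a) applied to
$F^{2}(r^{2},s^{2})$ gives
$$
G(r^{2},s^{2})\leq\tfrac12\log\phi(r,s),\quad\text{where }
\phi(r,s)=(r^{2}-s^{2})^{2}+4rs(r^{2}+s^{2}).
$$
The symmetric function $\phi$ increases in each variable, because
$\partial\phi/\partial r=4(r^{3}+3r^{2}s-rs^{2}+s^{3})$ and
$rs^{2}\leq r^{3}+s^{3}$. Now $\delta=G(r^{2},s^{2})$ with
$r=|m|/(H\sqrt{a})\leq 1/\sqrt3$ and $s=n/H\leq 1$. Therefore
$\delta\leq\frac12\log\phi(1/\sqrt3,1)=0.629\ldots$. \qed

\section{Sharpness of Results}
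\label{sect:sharp}

Families of points approaching the bounds are listed in \cite[Section~9]{VY}.
For Theorem~\ref{thm:lang}, such points can also be obtained by reading
\eqref{eq:w} backwards.

\subsection{Lower Bounds}

Let $X>0$ and $Y$ be coprime integers with $XY(X^{2}-Y^{2})\neq 0$, and suppose
that $a=XY(X+Y)^{2}/w^{4}$ is an integer. Then
$$
P=\left(X(X+Y)/w^{2},\ X(X+Y)^{2}/w^{3}\right)
$$
lies on $E_{a}$, has infinite order by \eqref{eq:torsion}, and has
$v(P)=(X,Y)$. The following choices put $a$ in any prescribed one of the
congruence classes of Theorem~\ref{thm:lang}. By Lemma~\ref{lem:nonarch}(a),
each of them gives $Y_{2}=c(a)a$.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
class of $a$ & $(X,Y)\bmod 256$ & $w$ \\ \hline
$b\bmod 16$, with $c(b)=256$ & $(1,16b)$ & $2$ \\
$3$, $11\bmod 16$ & $(1,3)$, $(-1,5)$ & $2$ \\
$b\bmod 64$, with $b$ even, $16\nmid b$, $c(b)=16$ & $(1,t)$ & $1$ \\
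$4$, $52\bmod 64$ & $(1,1)$, $(-1,3)$ & $1$ \\ \hline
\end{tabular}
\end{center}

\noindent
Here $t$ is an even solution of $t(1+t)^{2}\equiv b\bmod 64$, which exists by
Hensel's lemma. Putting $z=X_{2}/Y_{2}$, we obtain
$$
16\,\hh(P)=\log(c(a)|a|)+G(z,1).
$$
If $Y/X\to 1$, then $a>0$ and $z\to 0$, so Lemma~\ref{lem:upper}(a) gives
$G(z,1)\leq o(1)$. If $Y/X\to 2\sqrt2-3$, then $a<0$ and $z\to-1$, because
$g(X_{2}+Y_{2})=(X^{2}+6XY+Y^{2})^{2}$. The same lemma then gives
$$
G(z,1)=\tfrac12G(F(z,1))\leq\log\bigl(|z+1|+2\sqrt{|z|}\bigr)=\log 2+o(1).
$$
In both cases $\hh(P)$ approaches the bound of Theorem~\ref{thm:lang}.

It remains to arrange that no odd prime $p$ has $p^{2}\mid XY(X+Y)$. This makes
$X$ and $Y$ coprime and $a$ fourth-power-free. Fix $\rho\in\{1,2\sqrt2-3\}$ and
$0<\epsilon<1/10$. For large $T$, consider the $N\asymp T^{2}$ pairs in the
chosen class modulo $256$ with $|X-T|\leq\epsilon T$ and
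$|Y-\rho T|\leq\epsilon T$. If $p^{2}\mid XY(X+Y)$, then either $p^{2}$ divides
one of the three factors and $p=O(\sqrt{T})$, or $p$ divides both $X$ and $Y$
and $p=O(T)$. These two events exclude at most $3N/p^{2}+O(T)$ and
$N/p^{2}+O(T/p)$ pairs respectively. Summing over $p$, and also discarding the
pairs with $X=Y$, we lose at most
$$
4\left(\pi^{2}/8-1\right)N+O(T^{3/2})
$$
pairs. As $4(\pi^{2}/8-1)<0.94$, some pairs survive. Since $\epsilon$ may be
arbitrarily small, none of the constants in Theorem~\ref{thm:lang} can be
increased.

\subsection{Difference of Heights}

Here we use examples from \cite{VY}. Let $k\geq 3$ be odd.

For $a=k^{2}-1$ and $P=(1,k)$, we have $d=g=1$ and $h(P)=0$. So
\eqref{eq:exact} and Lemma~\ref{lem:arch} give
$\frac12h(P)-\hh(P)<-\frac14\log a$, which is within $1/(2\sqrt{a})$ of the
lower bound in Theorem~\ref{thm:diff}.

For $a=8k^{2}-4$ and $P=(a/2,ak)$, we have $v(P)=(a/4,1)$ and $g=64$. So
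\eqref{eq:exact} and Lemma~\ref{lem:upper}(a) give
$4\,\hh(P)\leq\log(a/4)-\frac32\log 2+o(1)$ as $k\to\infty$. Since
$h(P)=\log(a/2)$, it follows that
$$
\tfrac12h(P)-\hh(P)\geq\tfrac14\log a+\tfrac38\log 2-o(1),
$$
and the constant in the upper bound cannot be reduced.

\end{document}
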